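# Spectral correlations between periodicity and disorder: one form factor for all time domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of $N$ identical chaotic cells and add independent disorder to each cell. The existing theory of its spectral form factor uses one approximation before the Heisenberg time of a cell and another after it. For a class of random quantum maps with long-range hopping and no time-reversal symmetry, we prove a single formula that holds from the first time step to beyond the Heisenberg time of the whole ring. Its error decays as a power of $N$. The formula combines an exponentially damped periodic form factor with the Rosenzweig–Porter function, which here arises from purely local disorder. The damping law holds for the traces themselves, and also in the presence of time-reversal symmetry.

## I. Introduction

A ring of identical chaotic cells and a ring of slightly different cells have the same mean level density and the same classical diffusion. What distinguishes them is that the levels of the first are grouped in Bloch bands. The loss of this grouping, as disorder is switched on, can be followed in the spectral form factor.

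We describe the ring by a unitary map $U$ on $N$ cells with $M$ states each, and put $\mathcal N=NM$. The form factor is

$$
K(t)=\frac1{\mathcal N}\langle|Z_t|^2\rangle,\qquad Z_t=\operatorname{tr}U^t,\qquad \tau=t/\mathcal N . \tag{1}
$$

The Heisenberg time of a cell corresponds to $\tau=1/N$, and that of the ring to $\tau=1$. The periodic form factor $K_{\rm per}$ is known from field theory [2] and from semiclassics [3]. It rises diffusively to a peak near $\tau=1/N$, decays as $1/\tau$, and then saturates. Dittrich, Mehlig, Schanz, Smilansky, Pollner and Vattay [1] studied the effect of disorder separately in three domains.

- For $\tau<1/N$ they extended the diagonal approximation and found $K\approx g_T[1+(N-1)e^{-st}]\,\tau P$. Here $s$ is the phase variance accumulated per unit time, $P$ is the classical return probability, and $g_T=1$ or $2$ according to the symmetry.
- For $1/N<\tau<1$ they applied first-order perturbation theory to a single band. The resulting damping is Gaussian in $t$.
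- For $\tau>1$ the same calculation describes the splitting of time-reversal doublets.

They identified the change of approximation at $\tau=1/N$ as the main weakness of the theory, and asked for a uniformly valid treatment.

To our knowledge none has been given. The transition from Poisson to unitary statistics is solved for a perturbation that couples all states [4,5]. Weakly coupled chaotic sectors were treated in [6], but those sectors are statistically independent and therefore do not form bands. Debye–Waller factors for nearly equidistant spectra were obtained in [7]. The present problem combines correlated sectors with a perturbation that is local in space.

We take $U=VU_0$. The periodic part has the $M\times M$ blocks

$$
(U_0)_{nl}=\frac1N\sum_{j=1}^N e^{2\pi ij(n-l)/N}\,U_j .
$$

The Bloch matrices $U_j$ are random and unitary, and satisfy three conditions.

**(a) Chaotic cells.** The joint law of the $U_j$ is invariant under $U_j\to WU_j$ for any fixed $W\in U(M)$. Each $U_j$ is then a CUE matrix.

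**(b) Finite correlation range in the Brillouin zone.** There is a graph on the indices $j$, with degrees less than $m$, such that disjoint families of $U_j$ with no edge between them are independent.

**(c) No systematic degeneracy.** If $n_j$ counts the eigenphases of $U_j$ in an arc of length $\ell$, then $\langle n_jn_k\rangle\le\beta\ell^2$ for $j\ne k$.

Neighbouring $U_j$ may be arbitrarily strongly correlated, subject to (c). Section IV gives an example whose hopping range is of order $N/m$.

The disorder $V=V_s$ is an independent unitary Brownian motion in each cell. With $P_n$ the projector on cell $n$,

$$
dV_\sigma=i\,dB\,V_\sigma-\tfrac12V_\sigma\,d\sigma,\quad V_0=1,\qquad
dB\,A\,dB=S[A]\,d\sigma,\quad S[A]=\sum_n\frac{\operatorname{tr}P_nA}{M}P_n . \tag{2}
$$

Here $B_\sigma$ is block diagonal, with independent GUE blocks. We write $Z^0_t=\operatorname{tr}U_0^t$. Times range up to a scale $T\ge1$, and throughout we assume

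$$
s\le1,\qquad sT\le N^{o(1)} . \tag{3}
$$

This allows $sT$ to be any power of $\log N$, so it covers the complete disappearance of the band structure.

**Theorem 1.** *Assume (a), (b) and $mM^3T\le N^{1-\varepsilon}$ for some $\varepsilon>0$. Then*

$$
\sum_{t=1}^T\frac1{t^2}\Big\langle\big|Z_t-e^{-st/2}Z_t^0\big|^2\Big\rangle\le N^{o(1)}m^2M^6 . \tag{4}
$$

*The bound remains true if (a) is weakened to the invariance of each $U_j$ under scalar phases. It also holds if $V$ consists of independent Gaussian phases of variance $s$ on the individual states.*

The last two statements admit time-reversal invariant chains, where the graph in (b) joins $j$ to $-j$.

For the main result we need the function

$$
K_{\rm RP}(\tau,u)=1-\frac{e^{-u(1+\tau)}}{u}\sum_{k\ge2}k\,\tau^{-k/2}I_k(2u\sqrt\tau),\qquad K_{\rm RP}(\tau,0)=1, \tag{5}
$$

where $I_k$ is a modified Bessel function. This is the Rosenzweig–Porter form factor, Eq. (4.1) of [5] in different variables. As in [1], we smooth over time. For a smooth function $w$ supported in $[0,1]$, set $[K]_w=T^{-1}\sum_t|w(t/T)|^2K(t)$.

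**Theorem 2.** *There is an absolute constant $c>0$ such that, if (a)–(c) hold with $m,M,\beta\le N^c$, then for all $1\le T\le N^c\mathcal N$ obeying (3),*

$$
\boxed{\;[K]_w=\Big[\,K_{\rm RP}(\tau,st)+e^{-st}\big(K_{\rm per}(t)-1\big)\Big]_w+O(N^{-c}).\;} \tag{6}
$$

Section II proves Theorem 1, which gives (6) for $\tau\ll1$. Section III treats $\tau$ within a small power of $N$ from unity. Section IV gives an explicit chain and compares the results with [1]. The Appendix evaluates the function (5).

An event holds with *overwhelming probability* if it fails with probability smaller than any power of $1/N$. We write $A\prec B$ if, for every $\varepsilon>0$, $|A|\le N^\varepsilon B$ with overwhelming probability. All traces and resolvents below are bounded by powers of $N$, so the exceptional events do not affect averages. Besides the Bernstein and Burkholder inequalities, we use two standard facts.

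- A Gaussian quadratic form deviates from its mean by $\prec$ its standard deviation.
- Let $\mathcal M$ be a continuous matrix martingale of polynomial dimension. If $\int d\mathcal M\,d\mathcal M^\dagger$ and $\int d\mathcal M^\dagger d\mathcal M$ have norm at most $v$, then $\sup\|\mathcal M\|\prec\sqrt v$ [9]. Centred Gaussian matrices are a special case.

## II. Adding disorder – the damping of the periodic traces

We interpolate between a periodic chain with uniform absorption and the disordered chain. This is a version of the method of random characteristics [8]. Fix $U_0$ and a point $z$ with $|z|=e^{-1/T}$, and define

$$
D=e^{-(s-\sigma)/2}V_\sigma,\qquad R=zU_0(1-zDU_0)^{-1},\qquad G=DR .
$$

Then $D=e^{-s/2}$ at $\sigma=0$, $D=V$ at $\sigma=s$, and $dD=i\,dB\,D$. Itô's formula gives

$$
dR=iR\,dB\,G-R\,S[G]\,G\,d\sigma . \tag{7}
$$

Applied to $-\log\det(1-zDU_0)$, it gives the exact identity

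$$
\sum_{t\ge1}\frac{z^t}{t}\big(Z_t-e^{-st/2}Z^0_t\big)
=i\int_0^s\operatorname{tr}(G\,dB)-\frac1{2M}\int_0^s\sum_n(\operatorname{tr}P_nG)^2\,d\sigma . \tag{8}
$$

The right side is small if the local amplitudes are small. We therefore put $\Lambda(\sigma)=\max_{n,l}\|R_{nl}\|$, and show that for any $U_0$

$$
\Lambda(0)\le\Lambda_0,\quad M\Lambda_0\le N^{-\varepsilon}
\quad\Longrightarrow\quad \sup_\sigma\Lambda(\sigma)\prec\sqrt M\,\Lambda_0 . \tag{9}
$$

Stop the process when $\Lambda$ first reaches $\sqrt{\Lambda_0}$. The matrix $zDU_0$ is a multiple of a unitary matrix. With $\eta=1-e^{-2/T-(s-\sigma)}$, this implies

$$
R^\dagger R=\frac{|z|^2}{\eta}(1+G+G^\dagger),\qquad
RR^\dagger=\frac{|z|^2}{\eta}\big(1+RD+(RD)^\dagger\big).
$$

Before stopping, $\|P_nR\|^2$ and $\|RP_l\|^2$ are thus at most $3/\eta$. Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm and $\rho_{nl}=\|R_{nl}\|_2^2/M$. All row and column sums of $\rho$ are at most $3/\eta$. We also have

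$$
\|G\|\le\frac2\eta,\qquad\frac1\eta\le2T,\qquad
\int_0^s\frac{d\sigma}\eta\le s+\log(1+sT)=o(\log N). \tag{10}
$$

The drift $E=-R\,S[G]\,G$ in (7) obeys

$$
\|E_{nl}\|\le\frac{3\Lambda}{\eta},\qquad
\sum_le_l^2\le\frac{12\Lambda^2}{\eta^3},\qquad e_l^2=\|E_{nl}\|_2^2/M , \tag{11}
$$

because $\|S[G]\|\le\Lambda$. Hence $\sum_le_l^4\le108\,\Lambda^4\eta^{-5}$. The martingale part of $R_{nl}$ has quadratic variation at most $M\kappa_l\,d\sigma$ in the Hilbert–Schmidt norm, where $\kappa_l=\sum_k\rho_{nk}\rho_{kl}$.

A closed inequality is obtained for the row functional $\Phi_n=\sum_l\rho_{nl}^2$. The bounds on the row and column sums give $(\sum_l\kappa_l^2)^{1/2}\le3\Phi_n^{1/2}/\eta$, by Schur's test. By Itô's formula and Hölder's inequality, the drift of $\Phi_n$ is at most

$$
4\sum_l\rho_{nl}^{3/2}e_l+6\sum_l\rho_{nl}\kappa_l
\le\frac{16\,\Phi_n^{3/4}\Lambda\,\eta^{-1/4}+18\,\Phi_n}{\eta}
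\le\frac{C(\Phi_n+\Lambda_0^2T)}{\eta}.
$$

The last step uses $\Lambda^4\le\Lambda_0^2$. The rate of quadratic variation of $\Phi_n$ is at most

$$
16\Big(\sum_l\rho_{nl}^{3/2}\kappa_l^{1/2}\Big)^2\le\frac{48\,\Phi_n^2}\eta .
$$

Initially $\Phi_n\le6\Lambda_0^2T$. Gronwall's inequality for $\langle(\Phi_n+\Lambda_0^2T)^p\rangle$, together with (10), gives for every fixed $p$

$$
\langle\Phi_n^p\rangle\le N^{o(1)}(\Lambda_0^2T)^p .
$$

The same proof applies to the column functional $\Phi'_l=\sum_n\rho_{nl}^2$.

Since $\kappa_l\le(\Phi_n\Phi_l')^{1/2}$, Burkholder's inequality shows that the martingale parts of all blocks $R_{nl}$ are $\prec\sqrt{MsT}\,\Lambda_0\prec\sqrt M\Lambda_0$. By the first bound in (11), the drift can multiply this estimate by at most $\exp(3\int d\sigma/\eta)=N^{o(1)}$. Thus $\Lambda\prec\sqrt M\Lambda_0$ for the stopped process. This lies below $\sqrt{\Lambda_0}$ by a power of $N$, so with overwhelming probability the process is never stopped. This proves (9).

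It remains to estimate $\Lambda(0)$. At $\sigma=0$,

$$
R_{nl}=\frac1N\sum_je^{2\pi ij(n-l)/N}\,zU_j\big(1-ze^{-s/2}U_j\big)^{-1}.
$$

By phase invariance, each term has mean zero and mean squared Hilbert–Schmidt norm at most $2MT$. Its operator norm is at most $2T$. Colouring the graph in (b) divides the indices into at most $m$ classes of independent terms. Bernstein's inequality, applied to each class and each matrix element, gives

$$
\Lambda(0)\prec\sqrt{mMT/N}+mMT/N\prec\sqrt{mMT/N}.
$$

Under the hypothesis of Theorem 1, (9) therefore applies and gives $\Lambda^2\prec mM^2T/N$.

The martingale in (8) has quadratic variation at most $sN\sup\Lambda^2\prec mM^2$. The last term of (8) is at most $sNM\sup\Lambda^2\prec mM^3$. Squaring (8) and averaging over $\arg z$ gives (4).

Only scalar phase invariance was used. For phases on individual states, one applies (7)–(11) with $\mathcal N$ blocks of size one and the same initial bound. This completes the proof of Theorem 1.

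Choosing $T=t$ gives a statement without smoothing:

$$
\Big|\sqrt{K(t)}-e^{-st/2}\sqrt{K_{\rm per}(t)}\Big|\le N^{o(1)}\,\frac{mM^3\,t}{\sqrt{\mathcal N}} . \tag{12}
$$

The Heisenberg time of the cell plays no special role in this estimate.

We can now prove (6) for $T\le N^{1-\delta}$, where $\delta$ is a small constant fixed in Sec. III. Take $c\le\delta/32$, so that $mM^3\le N^{\delta/8}$. By (4), the time average of $\langle|Z_t-e^{-st/2}Z_t^0|^2\rangle/\mathcal N$ is at most $N^{-3\delta/4+o(1)}$. Condition (b) gives $K_{\rm per}\le mM$. The Cauchy–Schwarz inequality then yields

$$
[K]_w=[e^{-st}K_{\rm per}]_w+O(N^{-\delta/4}).
$$

The Appendix shows that $|K_{\rm RP}(\tau,u)-e^{-u}|\le2\tau$. This proves (6) in the stated range.

## III. Adding disorder – reduction to a narrow window of levels

When $\tau$ approaches one, individual levels are resolved and the right side of (8) is no longer negligible. We now compare the chain with a *reference model*. This is a single cell of $\mathcal N$ states, in which $U_0$ is diagonal with independent uniform phases and $V$ obeys (2). It is a circular Rosenzweig–Porter ensemble, cf. [12], and its form factor $K_{\rm ref}$ is computed in the Appendix. We shall reduce both models to the same small matrix.

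Set

$$
L=N^\delta,\qquad\nu=N^{1/10},\qquad\ell=\nu/N .
$$

Suppose that $N/L\le T\le NL$ and $m,M,\beta,sT\le L$. In this section $A\lesssim B$ means $|A|\le L^CB$ with overwhelming probability, where $C$ is an absolute constant. In particular $s\lesssim1/N$. We choose $\delta$ so small that each of the finitely many factors $L^C$ below is at most $\nu^{1/4}$. The function $w$ may depend on $N$, provided each of its derivatives is $N^{o(1)}$.

Both models are invariant under a global phase. Consequently

$$
\frac{\mathcal N}{T}[K]_w=\langle|\operatorname{tr}f(U)|^2\rangle,\qquad f(U)=\frac1T\sum_tw(t/T)\,U^t . \tag{13}
$$

The function $f(e^{i\varphi})$ is smaller than any power of $1/N$ for $|\varphi|>L/T$.

### A. Linearising the disorder

A *sector* will mean a Bloch index in the chain, and a single level in the reference model. Let $\bar B$ be the part of $B=B_s$ that preserves the sectors, and let $X=B-\bar B$. In the chain, $\bar B$ is the average of the blocks of $B$, repeated in every cell. In both models, $X$ and $\bar B$ are independent Gaussian matrices, and $\bar B$ acts in each sector as a GUE matrix of entry variance $s/\mathcal N$.

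Write $U=(Ve^{-i\bar B})(e^{i\bar B}U_0)$. By (a), or by the uniformity of the reference phases, the second factor has the law of $U_0$ and is independent of the Brownian path. We may therefore take $U=V'U_0$ with $V'=Ve^{-i\bar B}$.

We work in the eigenbasis $\psi_a$ of $U_0$, with eigenphases $\varphi_a\in(-\pi,\pi]$. Bloch states have equal weight on all cells. Hence, in both models,

$$
|\psi_a^\dagger\,dB\,v|^2=\|v\|^2\,d\sigma/\mathcal N,\qquad S[A]=\operatorname{tr}A/\mathcal N\quad\text{for diagonal }A . \tag{14}
$$

Let $Q=V-1-iB=i\int dB\,(V_\sigma-1)-\frac12\int V_\sigma\,d\sigma$. The matrix martingale bound gives

$$
\|B_\sigma\|,\ \|V_\sigma-1\|\lesssim N^{-1/2},\qquad\|\bar B\|,\ \|Q\|\lesssim N^{-1}.
$$

Define the Hermitian matrix $Y$ by $V'=(1+iY/2)(1-iY/2)^{-1}$. Expanding to second order in $V'-1$ gives $Y=X-i(Q+B^2/2)$, up to a term of norm $\lesssim N^{-3/2}$. Moreover,

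$$
Q+\tfrac12B^2=i\!\int\! dB\,(V_\sigma-1)+\tfrac12\!\int\!(B_\sigma\,dB+dB\,B_\sigma)-\tfrac12\!\int\!(V_\sigma-1)\,d\sigma .
$$

By (14), the matrix elements of the stochastic integrals have quadratic variation $\lesssim s/(N\mathcal N)$. The last integral has norm $\lesssim N^{-3/2}$. Therefore

$$
|X_{ab}|\lesssim N^{-1},\qquad X_{aa}=0,\qquad|(Y-X)_{ab}|\lesssim N^{-3/2}. \tag{15}
$$

### B. Eliminating the distant levels

Divide the levels into the inner set $I=\{|\varphi_a|\le\ell\}$ and the outer set $O$. Let $U^I$ be the map obtained by replacing $Y$ by its inner Gaussian block $X_{II}$. We shall prove that

$$
\operatorname{tr}f(U)-\operatorname{tr}f(U^I)\lesssim\nu^{-1/2}. \tag{16}
$$

With $F(z)=(1+zU_0)(1-zU_0)^{-1}$, one has

$$
\det(1-zU)=\frac{\det(1-zU_0)}{\det(1-iY/2)}\,\det\big(1-\tfrac i2YF(z)\big). \tag{17}
$$

Introduce the diagonal weights $g_a=(|\varphi_a|+1/N)^{-1}$. Put $\Theta=F/g$, and $\hat A=\frac12g^{1/2}Ag^{1/2}$ for any matrix $A$. The last determinant in (17) becomes $\det(1-i\hat Y\Theta)$. In the domain

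$$
\mathcal D=\{|z|\le1-1/(4T),\ |1-z|\le3L/T\}
$$

we have $\|\Theta\|\lesssim1$. The outer block $\Theta_O$ is analytic and bounded by a constant in the larger disc $|1-z|<\ell/4$.

By (b) and Bernstein's inequality, an arc of length $\ell'\ge1/N$ contains $\lesssim N\ell'$ levels. Summing over dyadic arcs gives the first three of the bounds

$$
|I|\lesssim\nu,\qquad\sum_ag_a\lesssim N,\qquad\sum_{a\in O}g_a^2\lesssim\frac{N^2}\nu,\qquad\sum_{a\in O}F_a(1)\lesssim\frac N{\sqrt\nu}. \tag{18}
$$

The fourth is again Bernstein's inequality, since $F_a(1)=i\cot(\varphi_a/2)$ is odd and each sector contributes a variance $\lesssim1/\ell$.

For a matrix $A$, let $|A|_*=\|A\|_2+\sum_a|A_{aa}|$. This is at most twice the trace norm. Equations (15) and (18) give

$$
\|\hat X\|_2\lesssim1,\qquad|\hat Y-\hat X|_*\lesssim N^{-1/2}. \tag{19}
$$

Let $\hat X'$ be the restriction of $\hat X$ to the levels with $|\varphi_a|>\ell'$. For diagonal $A\ge0$, (14) gives $\langle XAX\rangle\le\langle BAB\rangle=s\operatorname{tr}A/\mathcal N$. Thus $\|\langle\hat X'^2\rangle\|\lesssim1/(N\ell')$, and

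$$
\|\hat X'\|\lesssim(N\ell')^{-1/2}. \tag{20}
$$

We need two further estimates, both uniform in $\mathcal D$.

*The inner block is stable:* $\mathcal R=(1-i\hat X_{II}\Theta_I)^{-1}$ satisfies $\|\mathcal R\|\lesssim1$. To see this, let $y=(1-i\hat X_{II}\Theta_I)v$. Since $\hat X$ is Hermitian,

$$
\operatorname{Re}\,(\Theta v)^\dagger y=\sum_a\operatorname{Re}\Theta_a\,|v_a|^2,\qquad
\operatorname{Re}F_a=\frac{1-|z|^2}{|1-ze^{i\varphi_a}|^2}>0 .
$$

Let $\Pi$ project on $|\varphi_a|\le L^{C_1}/N$. By (20), we can choose the absolute constant $C_1$ such that $\|(1-\Pi)\hat X(1-\Pi)\|\,\|\Theta\|\le\frac12$. On the range of $\Pi$ we have $\operatorname{Re}\Theta_a\ge L^{-C}$, so $\|\Pi v\|^2\lesssim\|y\|\,\|v\|$. The equation for $(1-\Pi)v$ gives $\|v\|\lesssim\|y\|+\|\Pi v\|$. Together these imply $\|v\|\lesssim\|y\|$.

*The self-energy is small:* the matrix $\Sigma(z)=X_{IO}F_O(z)X_{OI}$ satisfies

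$$
|\Sigma_{ab}(z)|\lesssim N^{-1}\nu^{-1/2}. \tag{21}
$$

For outer levels, $|F_c(z)-F_c(1)|\le C|1-z|g_c^2$. By (15) and (18), replacing $z$ by $1$ therefore changes $\Sigma_{ab}$ by $\lesssim1/(N\nu)$.

At $z=1$, we use $\langle X_{ac}X_{cb}\rangle=\delta_{ab}\,s/\mathcal N$, valid unless $c$ lies in the sector of $a$, in which case the average vanishes. The mean of $\Sigma_{ab}$ then obeys (21) by the last bound in (18). The at most $M$ omitted terms contribute $\lesssim1/(N\nu)$.

Finally, $\Sigma_{ab}=(X\psi_a)^\dagger F_O(X\psi_b)$ is a Gaussian quadratic form. Each of the two vectors has covariance at most $s/\mathcal N$, by (14). Its variance is thus at most $2(s/\mathcal N)^2\|F_O(1)\|_2^2\lesssim1/(N^2\nu)$. This proves (21).

Taking the Schur complement, we obtain

$$
\det(1-i\hat Y\Theta)=\det(1-i\hat Y_{OO}\Theta_O)\,\det(1-i\hat X_{II}\Theta_I)\,\det(1+\mathcal R\mathcal E), \tag{22}
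$$

$$
\mathcal E=-i(\hat Y-\hat X)_{II}\Theta_I+\hat Y_{IO}\Theta_O(1-i\hat Y_{OO}\Theta_O)^{-1}\hat Y_{OI}\Theta_I .
$$

The middle factor of (22) is the one that belongs to $U^I$. We show that the other two vary slowly with $z$.

By (19) and (20), $\|\hat Y_{OO}\|\lesssim\nu^{-1/2}$. The second term of $\mathcal E$ therefore equals $\frac14g^{1/2}\Sigma g^{1/2}\Theta_I$, up to a matrix of trace norm $\lesssim\nu^{-1/2}$. With (18), (19) and (21), this gives $|\mathcal E|_*\lesssim\nu^{-1/2}$. Since $\mathcal R=1+i\mathcal R\hat X_{II}\Theta_I$,

$$
\log\det(1+\mathcal R\mathcal E)=\operatorname{tr}\mathcal E+i\operatorname{tr}(\mathcal R\hat X_{II}\Theta_I\mathcal E)+O(\|\mathcal R\mathcal E\|_2^2)\lesssim\nu^{-1/2}
$$

throughout $\mathcal D$.

The logarithm of the first factor of (22) is analytic in $|1-z|<\ell/4$. There it is bounded by $C\sum_a|\hat Y_{aa}|+C\|\hat Y\|_2^2\lesssim1$.

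Now take $z=e^{-1/T+i\xi}$ with $|\xi|\le L/T$. By Cauchy's estimate, the derivatives of these two logarithms are $\lesssim T\nu^{-1/2}$ and $\lesssim1/\ell$, respectively. Both are $\lesssim N\nu^{-1/2}$. On the other hand,

$$
\operatorname{tr}f(U)=-\int_{-\pi}^{\pi}\frac{d\xi}{2\pi}\,k(\xi)\,z\partial_z\log\det(1-zU),\qquad
k(\xi)=\frac1T\sum_tw(t/T)\,e^{t/T-it\xi}.
$$

The kernel is negligible for $|\xi|>L/T$, and $\int|k|\lesssim1/T$. This proves (16).

On the outer levels $U^I$ acts as $U_0$, and there $f$ is negligible. Hence $\operatorname{tr}f(U^I)$ may be replaced by the trace over $I$. This trace is $\lesssim\nu$, and is a function only of the inner phases and of $X_{II}$.

### C. The statistics inside the window

We use the Chen–Stein theorem in its process form ([10], Theorem 2). Suppose that each indicator $\chi_\alpha$ is independent of the family of indicators outside a neighbourhood of $\alpha$. Then the whole family is within total variation distance $C(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ is the sum of $\langle\chi_\alpha\rangle\langle\chi_{\alpha'}\rangle$ over neighbours, and $b_2$ is the sum of $\langle\chi_\alpha\chi_{\alpha'}\rangle$ over distinct neighbours.

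We apply this to the events that sector $j$ has a level in a given small bin of $[-\ell,\ell]$, and let the bins shrink. Conditions (b) and (c), together with level repulsion within a CUE matrix, give $b_1+b_2\lesssim N\ell^2=\nu^2/N$. Up to this error, the inner phases of either model form a Poisson process of density $\mathcal N/2\pi$. In the chain, their Bloch indices $j_a$ are in addition independent and uniform.

The differences $j_a-j_b$, for ordered pairs $a\ne b$ in $I$, are then all distinct and nonzero modulo $N$, except with probability $\lesssim\nu^4/N$. Indeed, there are at most $|I|^4$ possible coincidences, each of probability at most $2/N$.

Let $v_a$ be the unit eigenvector of the Bloch matrix that corresponds to $\psi_a$. For $j_a\ne j_b$,

$$
X_{ab}=v_a^\dagger\,\widetilde B(j_a-j_b)\,v_b,\qquad\widetilde B(d)=\frac1N\sum_ne^{-2\pi idn/N}B_{nn}.
$$

For $d\ne-d$, the matrix $\widetilde B(d)$ has independent complex Gaussian entries of variance $s/\mathcal N$. Matrices belonging to different pairs $\{d,-d\}$ are independent. When the differences are distinct, each pair of inner levels therefore uses its own Fourier component of the disorder.

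It follows that the $X_{ab}$ with $a<b$ are independent complex Gaussians of variance $s/\mathcal N$, whatever the vectors $v_a$. This is exactly their law in the reference model.

The inner data of the two models thus agree up to a total variation distance $\lesssim\nu^4/N$. The mean squared inner traces differ by $\lesssim\nu^6/N$. The Appendix shows that the reference value of (13) is $\lesssim1$. Equation (16) and the triangle inequality in $L^2$ then give

$$
[K]_w=[K_{\rm ref}]_w+O(\nu^{-1/4})=[K_{\rm RP}]_w+O(\nu^{-1/4}). \tag{23}
$$

We apply (23) once more, now without disorder and with $w(x)$ replaced by $w(x)e^{-sTx/2}$. This gives $[e^{-st}(K_{\rm per}-1)]_w=O(\nu^{-1/4})$. Hence (6) holds for $N^{1-\delta}\le T\le N^{1+\delta}$. Together with Sec. II, this proves Theorem 2.

## IV. An explicit chain, comparison with earlier results, and discussion

### A. A chain of chaotic cells

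Let $N=\lambda\mu$ with $\lambda\ge3$. Take independent CUE matrices $W_1,\dots,W_\lambda$, and set $W_{\lambda+1}=W_1$ and $C_p=W_p^{-1}W_{p+1}$. Using principal powers, define

$$
U_{(p-1)\mu+k}=W_p\,C_p^{\,k/\mu},\qquad k=1,\dots,\mu . \tag{24}
$$

The Bloch matrix follows a closed continuous path through the $W_p$, so the spectrum consists of discretised bands. Condition (a) is immediate. Condition (b) holds with $m=3\mu$, because non-adjacent segments of the path use different matrices $W_p$.

To verify (c), it suffices to consider two indices in the same segment or in consecutive segments. After exchanging them if necessary, $U_k=U'C^x$, where $1/\mu\le x\le1$ and $C$ is a CUE matrix independent of $(U_j,U')$.

Multiply $C$ by a uniform phase $e^{i\alpha}$. The range of $\alpha$ splits into $M$ intervals in which no eigenvalue of $C$ crosses the branch cut. In each interval, the $M$ eigenphases of $U_k$ move with speed $x$ through at most one turn. The conditional mean of $n_k$ is therefore at most $M^2\mu\ell/2\pi$. Thus (c) holds with $\beta=\mu M^3$.

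The mean squared step in the infinite chain is

$$
\mathsf D=M^{-1}\big\langle\operatorname{tr}|dU/d\theta|^2\big\rangle=\lambda^2/12,
$$

where $\theta$ is the Bloch phase. The Thouless time is of order $N^2/\mathsf D\sim\mu^2$. Theorem 2 therefore admits rings with $M\ll\mu^2\ll\mathcal N$. This is the ordering of the Heisenberg and Thouless times studied in [1].

### B. Comparison and discussion

Equation (6) expresses the disordered form factor through the periodic one, with no adjustable parameter. For illustration, one may insert the large-$M$ form that follows from the parametric correlator of [2]:

$$
K_{\rm per}\approx\sum_{d\in\mathbb Z}\frac12\int_{|1-x|}^{1+x}dy\;e^{-2\pi^2c_1d^2xy/N^2},\qquad x=N\tau,\quad c_1=M\mathsf D .
$$

This expression is taken from the earlier theory and is not used in our proofs. The comparison with [1] is as follows.

- **For $\tau<1/N$,** Eqs. (4) and (6) establish the factor $e^{-st}$ without a diagonal approximation.
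- **For $1/N\le\tau\ll1$,** the same factor continues to apply, through the peak and along the $1/\tau$ tail. By Theorem 1, this holds with or without time reversal. The Gaussian damping obtained in [1] for a single band therefore does not carry over to the present chains, which have many Bloch states at each quasi-energy.
- **For $\tau\sim1$,** the result includes all orders in the disorder. First-order perturbation theory would leave the nondegenerate levels uncorrelated. Equation (6) instead describes the whole passage from $K=1$ at $st=0$ to the unitary form factor $\min(\tau,1)$ at $st\gg1$.

The results have three limitations.

1. Condition (b) requires hopping over many cells. For fixed $M$, the relative error in (12) is $\lambda^{-1/2}N^{o(1)}$ wherever $t=O(1)$ and $K_{\rm per}$ is of order $m$. A hopping range $\lambda=N^\varepsilon$ is then enough near the peak, but the all-time formula needs $\lambda\ge N^{1-c}$. Nearest-neighbour chains are not covered, although the criterion (9) holds for any $U_0$.
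2. The error in (6) is additive. It does not resolve the small metallic term $\tau P$ that remains at short times after the peak has gone. Times with $st$ as large as a power of $N$ are also excluded.
3. With time reversal, we have established only the damping law. The splitting of doublets treated in [1] lies outside Theorem 2.

Within this class of chains, the transition from periodicity to disorder is given by the one expression (6), on both sides of both Heisenberg times.

## Appendix: The universal function

We derive $K_{\rm ref}$ with an error bound, adapting the contour method of [11,5] to the circle. In this appendix $n=\mathcal N$, $u=st$ and $q=e^{-u/n}$, with $s>0$. For $s=0$ one has $K_{\rm ref}=1$.

Let $x_1,\dots,x_n$ be the eigenvalues of $U_0$, and $\Delta$ their Vandermonde determinant. Averaging over $V$ multiplies a character $\chi$ by $e^{-sC_\chi/2n}$, where $C_\chi$ is its Casimir eigenvalue. By Weyl's formula, for a class function of total degree zero, this amounts to multiplying each monomial $x^{l}$ of $\Delta$ times that function by

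$$
\exp\Big[-\frac s{2n}\Big(\sum_il_i^2-\sum_{i=0}^{n-1}i^2\Big)\Big].
$$

In $\Delta|Z_t|^2$, the term $(x_i/x_j)^t$ raises $l_i$ by $t$ and lowers $l_j$ by $t$. It acquires the factor $q^{l_i-l_j+t}$. Hence

$$
\langle|Z_t|^2\rangle_V=n+q^t\mathcal S,\qquad
\mathcal S=\sum_{i\ne j}\Big(\frac{x_i}{x_j}\Big)^t\frac{\Delta(\dots,qx_i,\dots,x_j/q,\dots)}{\Delta(x)} .
$$

With $y=\zeta'/\zeta$, the sum $\mathcal S$ is the sum of the residues at $\zeta=x_i$, $\zeta'=x_j$ of

$$
\frac{q\,(q^2-y)(y-1)\,y^{-t}}{(1-q)^2(q-y)^2\,\zeta\zeta'}\;\prod_k\frac{(q\zeta-x_k)(\zeta'/q-x_k)}{(\zeta-x_k)(\zeta'-x_k)} .
$$

The factor $y-1$ removes the terms with $i=j$. Enclose the unit circle in thin annuli for both variables. The inner circle for $\zeta$ contributes nothing, since the integrand is regular inside it. The outer circle for $\zeta'$ contributes nothing, since the integrand decays outside it. There remains minus the integral over $q|\zeta|<|\zeta'|<1<|\zeta|$.

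On these contours, each factor of the product has the average

$$
q\Big[1+\frac{(1-q)^2y}{q^2(1-y)}\Big].
$$

The integrand now depends on $y$ alone. We move its contour outward through the pole at $y=1$, and put $y=1-(1-q)\omega$. The result is exact:

$$
K_{\rm ref}=1+\frac{q^{n+t+1}}{n(1-q)}\oint\frac{d\omega}{2\pi i}\,\frac{\omega(\omega-1-q)}{(1-\omega)^2}\;y^{-t-1}\Big[1+\frac{(1-q)y}{q^2\omega}\Big]^n . \tag{25}
$$

The contour encircles $\omega=0$ and lies in $|\omega|<1$.

Choose $|\omega|=(1+u)/(2+u)$, and suppose that $(1+\tau)(1+u)^2\ll n$, as is the case in Sec. III. Expanding in $1/n$ produces a relative error $O\big((1+\tau)(u+u^2)/n\big)$ in the integrand. On this contour, the exponential in (26) below has modulus at most $e$, and the rational factor is $O((1+u)^2)$. Therefore

$$
K_{\rm ref}=1+\frac1u\oint\frac{d\omega}{2\pi i}\,\frac{\omega(\omega-2)}{(1-\omega)^2}\,e^{u(\tau\omega+1/\omega-1-\tau)}
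+O\Big(\frac{(1+\tau)(1+u)^3}{n}\Big). \tag{26}
$$

The rational factor equals $-\sum_{k\ge2}k\,\omega^{k-1}$. The exponential equals $\langle\omega^{-J}\rangle$, where $J=J_1-J_2$ and $J_1,J_2$ are independent Poisson variables with means $u$ and $u\tau$. The leading term of (26) is thus

$$
K_{\rm RP}(\tau,u)=1-\frac1u\sum_{k\ge2}k\,\operatorname{Prob}(J=k), \tag{27}
$$

which is (5).

At $\tau=0$ we have $J=J_1$, and (27) gives $e^{-u}$. The function equal to $k$ for $k\ge2$ and to zero otherwise has Lipschitz constant $2$ on the integers. Hence

$$
|K_{\rm RP}(\tau,u)-e^{-u}|\le\frac{2\langle J_2\rangle}{u}=2\tau .
$$

Equation (27) also shows that $0\le K_{\rm RP}\le1$. Finally, $J$ has mean $u(1-\tau)$ and variance $u(1+\tau)$, so

$$
|K_{\rm RP}(\tau,u)-\min(\tau,1)|\le\frac{1+\sqrt{u(1+\tau)}}{u}.
$$

This gives the approach to unitary statistics used in Sec. IV.
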